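\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Tr}{\operatorname{Tr}}

\title[A short proof of Kurz's bound on focal points]{A short proof of Kurz's bound on focal points for the binary $q$-analog of the Fano plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
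\begin{abstract}
A hyperplane $H$ of a binary $q$-analog of the Fano plane would contain $45$ blocks, five through each of its points. A point of $H$ is focal if its five blocks lie in a common $5$-subspace. Kurz proved that in every such configuration of $45$ planes at least $41$ points are not focal, and at least $44$ if the focal points span $H$. We give a short proof, which yields $44$ in all cases. The longest part of the original argument is replaced by a count along a single pentagon of the generalized quadrangle $W(2)$.

\medskip\noindent\textbf{Keywords:} $q$-analog of the Fano plane, $\alpha$-point, $\beta$-flat, alternating form, generalized quadrangle.

\noindent\textbf{MSC classification (2020):} Primary 51E20, secondary 51E12, 51E23, 05B25.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{Fano design}, or binary $q$-analog of the Fano plane, is a family $\D$ of $3$-subspaces of $V=\F_2^7$, called \emph{blocks}, which covers each $2$-subspace exactly once. No example is known. The $21$ blocks through a point $P$ give a line spread of $V/P$. If every $4$-subspace spanned by two lines of this spread contains five of its lines, then $P$ is an \emph{$\alpha$-point}.

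By a result of Thomas \cite{Tho96} a Fano design has a non-$\alpha$-point, and by Heden and Sissokho \cite{HS16} it has one in each hyperplane. Kiermaier \cite{Kie22} carried the latter statement over to prime and to even $q$. To this end he defined $\beta$-flats and their focal points and related them to spreads of the generalized quadrangle $W(q)$. Kurz \cite{Kur26} made the binary case quantitative. He axiomatized the blocks inside a hyperplane $H$ as a \emph{hyperplane section} (Definition~\ref{def:section}). His main theorem \cite[Thm.~6.10]{Kur26} states that the set $\X_H$ of non-focal points of any hyperplane section satisfies $|\X_H|\ge41$, and $|\X_H|\ge44$ if the focal points span $H$. It follows that a Fano design has at most $42$ $\alpha$-points.

The preprint \cite{Pre1} lowers this last number to $22$ and mentions an intermediate bound of $39$ by Codex and Zakharov. The preprint \cite{Pre2} applies partial symplectic polarities and spreads of $W(q)$ to $\alpha$-points for general $q$. We have seen only excerpts of these two preprints. Our comparison is therefore with \cite{Kur26}, which contains the only proof of the theorem on hyperplane sections known to us.

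\smallskip\noindent\textbf{The result.} We prove $|\X_H|\ge44$ for every hyperplane section (Theorem~\ref{thm:44}). This contains both parts of Kurz's theorem and improves the constant $41$, as asked for in \cite[Problem~8.1]{Kur26}. The proof consists of three lemmas and two propositions and uses only linear algebra and counting. We keep Kurz's starting point, an alternating form on the span of the focal points, and his two cases.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If the focal points span $H$, we follow the strategy of \cite[Sect.~5]{Kur26}. A greedy count replaces the case analysis in \cite[Thm.~5.7]{Kur26}. One computation over $\F_4$ replaces both the parity lemma and the classification of the spreads of $W(2)$.
\item The main simplification concerns focal points spanning a $5$-subspace $F$. Kurz classifies the intersection patterns of five planes to show that $F$ is a $\beta$-flat. He then determines the lines in which all $40$ remaining blocks meet $F$, and analyzes the five such lines belonging to each point outside $F$. We need none of these steps. By averaging we pick one pentagon of $W(2)$, and we show that the blocks over its five sides do not fit into the $32$ points outside $F$.
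\end{enumerate}

Section~\ref{sec:form} provides the form and Section~\ref{sec:pent} the pentagons. The theorem and its consequences for designs are proved in Section~\ref{sec:44}, and Section~\ref{sec:open} ends with an open problem.

\section{Hyperplane sections and the induced alternating form}\label{sec:form}

Subspaces of vector space dimension $1$, $2$, $3$ and $4$ are called points, lines, planes and solids. We identify a point with its nonzero vector and a subspace with its set of points. A subspace on which a given alternating form vanishes is \emph{totally isotropic} (TI).

\begin{definition}[\cite{Kie22,Kur26}]\label{def:section}
A \emph{hyperplane section} on $H=\F_2^6$ is a set of planes, the \emph{blocks}, which covers each point exactly five times and each line at most once. If all blocks inside a $5$-subspace contain the point $Q$, then this subspace is a \emph{$\beta$-flat} and $Q$ is its \emph{focal point}. We write $\A'$ for the set of focal points, $\X_H$ for the set of the other points, and $\Y_H$ for the set of $5$-subspaces that are not $\beta$-flats.
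\end{definition}

We fix a hyperplane section. The two lemmas of this section are due to Kiermaier and Kurz, and we prove them in the form needed here.

\begin{lemma}[cf.\ {\cite[Sect.~3]{Kie22}, \cite[Lemmas~3.2, 4.2]{Kur26}}]\label{lem:basic}
The following hold.
\begin{enumerate}[label=(\alph*)]
\item There are $45$ blocks, and exactly $5$ of them lie in any given $5$-subspace.
\item Let $G$ be a $\beta$-flat with focal point $Q$. A block lies in $G$ iff it contains $Q$, and these blocks cover $G$. So $G$ and $Q$ determine each other, and we write $G=G(Q)$.
\item If $Q\in\A'$ lies in a $5$-subspace $F\ne G(Q)$, then exactly one block through $Q$ lies in $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The number of blocks is $63\cdot5/7=45$. A $5$-subspace containing $b$ blocks meets the others in lines, so $7b+3(45-b)=31\cdot5$ and $b=5$.

(b) The five blocks of $G$ contain $Q$, so they are all the blocks through $Q$. Any two of them share only $Q$, so together they have $1+5\cdot6=31$ points.

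(c) If $j$ blocks through $Q$ lie in $F$, then by (b) the solid $F\cap G(Q)$ has $1+6j+2(5-j)=15$ points. Hence $j=1$.
\end{proof}

\begin{lemma}[cf.\ {\cite[Lemmas~5.3, 6.1]{Kur26}}]\label{lem:form}
If $|\A'|\ge16$, then $U=\langle\A'\rangle$ carries an alternating form $f$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $Q^\perp=G(Q)\cap U$ for all $Q\in\A'$.
\item Either $U=H$ and $f$ is nondegenerate, or $\dim U=5$ and the radical of $f$ is a point.
\item A block $B\le U$ is TI if it contains two points each of which is focal or lies in the radical.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $a_Q$ be the linear form on $H$ with kernel $G(Q)$. For $Q,R\in\A'$ we have $a_Q(R)=0$ iff some block contains $Q$ and $R$. So $a_Q(R)=a_R(Q)$ and $a_Q(Q)=0$. Choose a basis $E\subseteq\A'$ of $U$ and define an alternating form by $f(e,e')=a_e(e')$ for $e,e'\in E$. Then $f(Q,e)=f(e,Q)=a_e(Q)=a_Q(e)$ for all $Q\in\A'$ and $e\in E$. Hence $f(Q,\cdot)=a_Q|_U$.

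(b) We have $\dim U\ge5$, as $|\A'|>15$. The radical lies in all the subspaces $G(Q)$, while a line lies in only $15$ five-subspaces of $H$. So the radical has dimension at most $1$, and its codimension in $U$ is even.

(c) Both points are orthogonal to $B$, by (a) and Lemma~\ref{lem:basic}(b). Extending them to a basis of $B$ gives three pairwise orthogonal vectors.
\end{proof}

\section{\texorpdfstring{Spreads and pentagons of $W(2)$}{Spreads and pentagons of W(2)}}\label{sec:pent}

In this section $f$ is a nondegenerate alternating form on $\F_2^4$. The $15$ points and the TI lines form the generalized quadrangle $W(2)$, see \cite{PT09}. Each point $p$ is on three TI lines, the lines through $p$ in the plane $p^\perp$. A \emph{spread} of $W(2)$ is a partition of the points into five TI lines. A \emph{pentagon avoiding} a spread $T$ is a sequence of points $p_0,\dots,p_4$ whose \emph{sides} $\langle p_i,p_{i+1}\rangle$ are five distinct TI lines not in $T$. Indices are read modulo $5$.

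The facts in the next lemma are classical. The ten TI lines outside a spread are the vertices of a Petersen graph, whose $5$-cycles are our pentagons. We give a direct proof by field reduction.

\begin{lemma}\label{lem:pent}
Let $L_1,\dots,L_4$ be pairwise disjoint TI lines.
\begin{enumerate}[label=(\alph*)]
\item The three remaining points form a TI line, which completes $L_1,\dots,L_4$ to a spread $T$.
\item For any real weights on the $15$ points, there is a pentagon avoiding $T$ whose five points carry at least a third of the total weight.
\item Every spread of $W(2)$ has a line in common with $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Choose coordinates $(x,y)\in\F_2^2\times\F_2^2$ in which the four lines are $y=0$, $x=0$, $y=x$ and $y=\omega x$, with a linear map $\omega$. By disjointness, neither $0$ nor $1$ is an eigenvalue of $\omega$. So $\omega^2=\omega+1$, and we may identify $\F_2^2$ with $\F_4=\F_2(\omega)$. The remaining points form the line $y=\omega^2x$.

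Put $b(x,y)=f((x,0),(0,y))$. As $L_1$ and $L_2$ are TI, $f((x,y),(x',y'))=b(x,y')+b(x',y)$. As $L_3$ and $L_4$ are TI, $b$ is symmetric and $b(\omega x,y)=b(x,\omega y)$. Hence $b(x,y)=b(1,xy)=\Tr(cxy)$ for some $c\in\F_4^*$, where $\Tr(z)=z+z^2$. After rescaling both coordinates by $\sqrt c$ we have
\[
f(u,v)=\Tr\det(u,v)\qquad\text{for all }u,v\in\F_4^2 .
\]
The members of $T$ are the one-dimensional $\F_4$-subspaces, so all five are TI.

(b) In the cyclic sequence
\[
(1,0),\quad(0,1),\quad(1,\omega),\quad(\omega,\omega),\quad(\omega,1)
\]
consecutive vectors have determinant $1$, so they span a TI line not in $T$. The other pairs have determinant $\omega$ and are not orthogonal, so these five lines are distinct. Thus we have a pentagon avoiding $T$. The group $\SL(2,4)$ preserves $f$ and $T$ and is transitive on the $15$ points. So the images of this pentagon carry on average $5/15$ of the total weight.

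(c) Take a pentagon avoiding $T$. The three TI lines through $p_i$ are two sides and a line of $T$. A spread with no line in $T$ would therefore contain exactly one of any two consecutive sides, which is impossible as $5$ is odd.
\end{proof}

\section{\texorpdfstring{The bound $|\X_H|\ge44$}{The bound |XH| >= 44}}\label{sec:44}

\begin{proposition}[cf.\ {\cite[Lemma~5.6, Thm.~5.7]{Kur26}}]\label{prop:span}
If $\A'$ spans $H$, then $|\A'|\le19$.
\end{proposition}
\begin{proof}
We may assume $|\A'|\ge16$, so that Lemma~\ref{lem:form} gives a nondegenerate form $f$ on $H$. Call a block a \emph{tangent} if it contains exactly one focal point, and let $\A'_0$ be the set of focal points on at most one tangent.

Suppose that $f(Q,R)=1$ for some $Q,R\in\A'_0$. Then $S=Q^\perp\cap R^\perp$ is a nondegenerate solid, and $G(Q)=S\oplus\langle Q\rangle$. So the blocks through $Q$ meet $S$ in five lines partitioning $S$. At least four of these lines are TI by Lemma~\ref{lem:form}(c), so they form a spread of $W(2)$ by Lemma~\ref{lem:pent}(a). The same holds for $R$. By Lemma~\ref{lem:pent}(c) some line lies in a block through $Q$ and in a block through $R$. These blocks differ because $R\notin G(Q)$, a contradiction. Hence $\langle\A'_0\rangle$ is TI, and $\A'_0$ lies in a plane $W$.

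List the focal points, starting with those of $\A'_0$, and assign each block that meets $\A'$ to its first focal point. A point of $\A'\setminus\A'_0$ receives at least two blocks, its tangents. A point $Q\in\A'_0$ also receives at least two, since its predecessors lie on the three lines of $W$ through $Q$, and each of these lines is in at most one block. Moreover, the first three points of the list receive at least $5$, $4$ and $3$ blocks. Therefore $45\ge12+2(|\A'|-3)$, and $|\A'|\le19$.
\end{proof}

In the next proof, the arguments for (2) and (3) are adapted from \cite[Lemma~6.7]{Kur26}.

\begin{proposition}\label{prop:flat}
If $\A'$ does not span $H$, then $|\A'|\le19$.
\end{proposition}
\begin{proof}
Suppose that $|\A'|\ge20$. By Lemma~\ref{lem:form}, $F=\langle\A'\rangle$ is a $5$-subspace with an alternating form whose radical is a point $r$. The induced form on $F/r$ is nondegenerate. As in \cite{Kur26}, the five blocks in $F$ are \emph{inner}, and any other block $B$ is \emph{outer}, with \emph{trace} the line $B\cap F$. A focal point $Q$ satisfies $G(Q)=F$ iff $Q=r$. So every focal point $Q\ne r$ lies on exactly one inner block (Lemma~\ref{lem:basic}(c)). We call $Q$ \emph{good} if this block contains $r$.

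\smallskip
\emph{There are at least $19$ good points.} This is clear if all inner blocks contain $r$. Otherwise let $C$ be an inner block missing $r$, and let $j\le4$ inner blocks contain $r$. Now $r$ is not focal, and neither is the point in which another inner block meets $C$. So an inner block through $r$ has at most five focal points. An inner block missing $r$ maps onto a plane of $F/r$, so it is not TI and has at most one focal point (Lemma~\ref{lem:form}(c)). Thus $20\le5j+(5-j)$. Hence $j=4$, and at most one focal point is not good.

\smallskip
\emph{Choice of a pentagon.} An inner block has at most six good points, so at least four inner blocks have good points. The images of these blocks in $F/r$ are pairwise disjoint lines, which are TI by Lemma~\ref{lem:form}(c). By Lemma~\ref{lem:pent}(a) they belong to a spread $T$. Each point of $F/r$ has two preimages $P$ and $P+r$, and we weight it by the number of good ones. Lemma~\ref{lem:pent}(b) gives a pentagon $p_0,\dots,p_4$ avoiding $T$ of weight at least $\lceil19/3\rceil=7$. If $d_i\in\{0,1,2\}$ is the number of preimages of $p_i$ that are not good, then
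\[
d_0+d_1+d_2+d_3+d_4\le3 .
\]
After rotating and reflecting the labels we may assume $d_1,\dots,d_4\le1$ and $d_4\le d_1$.

\smallskip
\emph{The blocks over the sides.} Four lines of $F$ join a preimage of $p_i$ to a preimage of $p_{i+1}$. They are TI, miss $r$ and lie in a common plane. Let $\B_i$ be the set of outer blocks whose trace is one of these four lines, and let $\Omega_i$ be the set of points outside $F$ on the blocks of $\B_i$. The sets $\B_i$ are pairwise disjoint, since the sides are distinct. We claim:
\begin{enumerate}[label=(\arabic*)]
\item $|\Omega_i|\ge16-4d_id_{i+1}$.
\item If $d_i\le1$, then $\Omega_{i-1}\cap\Omega_i=\emptyset$.
\item If $\Omega_i\ne\emptyset$, then $\Omega_i\not\subseteq\Omega_{i-1}$.
\end{enumerate}
All three rest on the fact that two distinct blocks which meet in $F$ do not meet outside $F$.

For (1), at least $4-d_id_{i+1}$ of the four lines contain a good point $Q$. Such a line lies in $Q^\perp\le G(Q)$, hence in a block through $Q$. This block is outer, because the image of the inner block through $Q$ belongs to $T$ and the side does not. The four lines meet pairwise, so each of these blocks contributes four points of its own to $\Omega_i$.

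For (2), let $Q$ be a good preimage of $p_i$, let $B\in\B_{i-1}\cup\B_i$ and let $a\in B\setminus F$. The trace of $B$ lies in $G(Q)$ and contains exactly one of $Q$ and $Q+r$. If it contains $Q$, then $B\le G(Q)$ and $a\in G(Q)$. Otherwise $B\not\le G(Q)$, so $B\cap G(Q)$ is the trace and $a\notin G(Q)$. Thus $a$ determines which of $Q$ and $Q+r$ lies on $B$, and so $a$ lies on only one block of $\B_{i-1}\cup\B_i$.

For (3), let $B\in\B_i$ and let $P$ be the preimage of $p_i$ on $B$. A block of $\B_{i-1}$ which meets $B$ outside $F$ misses $P$ and so contains $P+r$. There are at most two such blocks, and they cover at most two of the four points of $B\setminus F$.

\smallskip
\emph{The count.} By (2), cyclically consecutive members of the sequence $\Omega_0\setminus\Omega_4,\Omega_1,\Omega_2,\Omega_3,\Omega_4$ are disjoint. So each of the $32$ points outside $F$ belongs to at most two of these five sets, and
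\[
|\Omega_0\setminus\Omega_4|+|\Omega_1|+|\Omega_2|+|\Omega_3|+|\Omega_4|\le64 .
\]
If $d_0\le1$, then $\Omega_0\setminus\Omega_4=\Omega_0$ by (2). At most three of the $d_i$ equal $1$ and the rest vanish, so $\sum_id_id_{i+1}\le2$. By (1) the left side is at least $72$.

If $d_0=2$, then $d_1+\dots+d_4\le1$ and $d_4=0$. By (1), each of $\Omega_1,\dots,\Omega_4$ has at least $16$ points, and $\Omega_0\ne\emptyset$. By (3) the left side is at least $65$. Both cases are contradictory.
\end{proof}

\begin{theorem}\label{thm:44}
Every hyperplane section has at most $19$ $\beta$-flats, and $|\X_H|=|\Y_H|\ge44$.
\end{theorem}
\begin{proof}
Propositions~\ref{prop:span} and \ref{prop:flat} give $|\A'|\le19$. By Lemma~\ref{lem:basic}(b) there are exactly $|\A'|$ $\beta$-flats, and $H$ has $63$ points and $63$ five-subspaces.
\end{proof}

We pass to designs in the same way as \cite[Cor.~6.12]{Kur26}. The Griesmer bound \cite{Gri60} states that a binary linear $[n,k,d]$ code has $n\ge\sum_{i=0}^{k-1}\lceil d/2^i\rceil$.

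\begin{corollary}\label{cor:design}
A Fano design has at most $19$ $\alpha$-points in each hyperplane and at most $35$ in total, so it has at least $92$ non-$\alpha$-points. At least $1863$ five-subspaces of $V$ are not $\beta$-flats.
\end{corollary}
\begin{proof}
Let $P$ be a point of a hyperplane $H$. If $j$ of the $21$ blocks through $P$ lie in $H$, then $6j+2(21-j)=62$ and $j=5$. So the blocks in $H$ form a hyperplane section. If $P$ is an $\alpha$-point, two blocks of $H$ through $P$ span a $5$-subspace containing five blocks through $P$. By Lemma~\ref{lem:basic}(a) it contains no others, so $P$ is focal. Theorem~\ref{thm:44} now gives the first bound.

Consequently, $36$ $\alpha$-points would be the columns of a generator matrix of a binary $[36,7,\ge17]$ code, although $17+9+5+3+2+1+1=38$. Finally, a $5$-subspace lies in three of the $127$ hyperplanes, and $\lceil127\cdot44/3\rceil=1863$.
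\end{proof}

For the total number of $\alpha$-points, the bound $22$ stated in \cite{Pre1} is stronger than Corollary~\ref{cor:design}.

\section{Conclusion and open problems}\label{sec:open}

Both cases of the theorem come from one obstruction, an odd cycle among the lines of $W(2)$ outside a spread. In the spanning case it forces two spreads to share a line. In the other case it allows a point outside $F$ to lie in at most two of five large sets. The example in \cite[Appendix~B]{Kur26} has $15$ $\beta$-flats, so the following part of \cite[Problem~8.2]{Kur26} is not settled here.

\begin{problem}
Is there a hyperplane section with $16$, $17$, $18$ or $19$ $\beta$-flats?
\end{problem}

\end{document}
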